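\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}

\title{Coresets for Constrained Clustering:\\ Necessary and Sufficient Conditions on the Assignment Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which assignment constraints admit small coresets, a question raised by Huang, Li, Lu and Wu. In their model, each point divides its weight among $k$ centers according to a vector in a convex body $\B$, and a coreset must preserve the cost for all centers and all capacities. We prove two characterizations, each valid for every body.

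First, Euclidean coresets of size $\poly(k/\eps)$ exist if and only if the intersections of $\B$ with halfspaces have polynomial metric entropy. This condition holds for every polytope with $2^{\poly(k)}$ vertices, whatever its coefficients. It fails for a polytope that needs $2^{\Omega(k)}$ points.

Second, for $k$-median and $k$-means at fixed accuracy, the optimal size is polynomially related to an explicit \emph{effective number of centers} of $\B$, and does not otherwise depend on $k$. In particular, one coreset of size $k^{O(1/\eps^2)}$ serves all constraints that treat the points symmetrically, convex or not. The exponent is optimal up to a constant factor.

For fault-tolerant clustering, where each point uses $\ell$ centers, we obtain coresets whose size depends on $k/\ell$ instead of $k$. In finite metrics the dependence is linear, which is optimal.
\end{abstract}

\section{Introduction}

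This paper asks which constraints on a clustering allow its input to be compressed. The input to $(k,z)$-clustering is a set $P$ of $n$ points in a metric space $(\X,d)$. A solution consists of centers $C=(c_1,\dots,c_k)$ and, for each $p\in P$, a vector $x_p$ that says how the weight of $p$ is divided among them. Its cost is
\begin{equation}\label{eq:cost}
\sum_{p\in P}\sum_{j=1}^k x_{pj}\,d^z(p,c_j).
\end{equation}
The cases $z=1$ and $z=2$ are $k$-median and $k$-means. If $x_p$ may be any vector in the simplex $\Delta_k$, each point goes to its nearest center.

\paragraph{General Assignment Constraints}
Huang, Li, Lu and Wu~\cite{HLLW} introduced a model that combines three restrictions.
\begin{enumerate}
\item \emph{Structure:} each $x_p$ lies in a convex body $\B\subseteq\Delta_k$. For example, $\B_{k,\ell}=\{x\in\Delta_k: x_j\le1/\ell\text{ for all }j\}$ expresses fault-tolerant clustering.
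\item \emph{Capacity:} the loads $\sum_p x_p$ equal a given vector $h$. Letting $h$ vary captures upper and lower bounds on cluster sizes. Doing so for each type of point captures fairness.
\item \emph{Outliers:} a total weight of $m$ is left unassigned.
\end{enumerate}

\paragraph{Coresets for Constrained Clustering}
An $\eps$-coreset is a weighted subset of $P$ whose optimal assignment cost is within a factor $1\pm\eps$ of that of $P$, for all $C$ and $h$. The case $\B=\Delta_k$ is now well understood. Dimension-free polynomial bounds appeared in~\cite{BCJ}, near-linear bounds in~\cite{PSSW}, and tight Euclidean bounds for $z\in\{1,2\}$ in~\cite{PSS}.

For other bodies, \cite{HLLW} gives coresets of size $\Lip(\B)^2\cdot\poly(k/\eps)$, where $\Lip(\B)$ is the Lipschitz constant of a transportation problem inside $\B$. This constant is less than $k$ for matroid polytopes, but it is unbounded already for two knapsack constraints and $k=3$. The authors of~\cite{HLLW} single out the characterization of constraints with small coresets as the fundamental question. Their condition is only sufficient. It does not say whether any body is hard, or whether a body can be easier than the simplex.

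\subsection{Our Contributions}

We give two characterizations. The first identifies the bodies with coresets of size $\poly(k/\eps)$. The second describes the size at fixed accuracy. Write $N(\B,\eps)$ for the worst-case size of a smallest Euclidean coreset without outliers.

\paragraph{Coresets of Polynomial Size}
A \emph{cap} of $\B$ is its intersection with a halfspace. The \emph{cap entropy} $H_\delta(\B)$ is the logarithm of the number of different caps, up to Hausdorff distance $\delta$.

\begin{theorem}[\textbf{Informal; see Theorem~\ref{thm:caps}}]\label{thm:intro1}
For every body $\B\subseteq\Delta_k$ and every constant $z\ge1$,
\[
\frac{H_{O(\sqrt k\,\eps)}(\B)}{\poly(k/\eps)}\ \le\ N(\B,\eps)\ \le\ \poly(k/\eps)\cdot\bigl(1+H_{\Omega(\eps^{z+1})}(\B)\bigr).
\]
The upper bound extends to $m$ outliers with $O(m)$ more points, and to every metric space of bounded covering exponent.
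\end{theorem}

\paragraph{Coresets of Fixed Accuracy}
The \emph{effective number of centers} of $\B$ is
\begin{equation}\label{eq:M}
M_\delta(\B)=\min\Bigl\{\|u\|_1:\ u\ge0,\ \ \sum_j(x_j-u_j)_+\le\delta\ \text{ for all }x\in\B\Bigr\}.
\end{equation}
It is at most $k$, and it is about $k/\ell$ for $\B_{k,\ell}$.

\begin{theorem}[\textbf{Informal; see Theorem~\ref{thm:universal}}]\label{thm:intro2}
For every body $\B$ and every $z\in[1,2]$,
\[
\eps\,M_{4\eps}(\B)\ \le\ N(\B,\eps)\ \le\ \bigl(2M_{\Omega(\eps^2)}(\B)\bigr)^{O(1/\eps^2)} .
\]
One coreset attains the upper bound simultaneously for all bodies with the same bound on $M$, and for every further constraint that ignores the identities of the points.
\end{theorem}

\paragraph{Consequences}
Table~\ref{tab} summarizes the following results.
\begin{itemize}
\item \emph{At fixed accuracy, every constraint has polynomial coresets} for $z\le2$. Moreover, a family of bodies has coresets of size independent of $k$ for each $\eps$ exactly when $M_\delta$ is bounded on the family for each $\delta$.
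\item \emph{Every polytope with $V$ vertices} has coresets of size $\poly(k/\eps)\log(2V)$ (Lemma~\ref{lem:polytope}). This includes the knapsack polytopes of~\cite{HLLW} with unbounded Lipschitz constant.
\item \emph{Some polytopes are hard.} The exponent $1/\eps^2$ is necessary, and $2^{\Omega(k)}$ points can be needed at $\eps=\Theta(k^{-1/2})$ (Theorem~\ref{thm:hard}).
\item \emph{Fault tolerance makes coresets smaller.} The size depends on $k/\ell$, so a coreset can have far fewer points than there are centers (Theorem~\ref{thm:ft}).
\end{itemize}
Our characterizations hold up to polynomials and do not determine the exponents. For the simplex, the bounds of~\cite{PSS} are sharper than ours.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Constraint & Bound in \cite{HLLW} & This paper\\ \hline
Any body, $\R^d$ & $\Lip(\B)^2\poly(k/\eps)$ & $H$, up to $\poly(k/\eps)$, in both directions\\ \hline
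Polytope with $V$ vertices, $\R^d$ & $\Lip(\B)^2\poly(k/\eps)$ & $\poly(k/\eps)\log(2V)$\\ \hline
All bodies at once, $\R^d$, $z\le 2$ & none & $k^{\Theta(1/\eps^2)}$ for small $\eps$ and $k\ge\eps^{-3}$\\ \hline
Fault-tolerant, $\R^d$ & $\tilde O(k^2\eps^{-2z}(k+\eps^{-2}))$ & $\poly(k/(\ell\eps))$\\ \hline
Fault-tolerant, finite $\X$ & $\tilde O(k^2\eps^{-2z}(k+\eps^{-1}+\log|\X|))$ & $O((k/\ell)\,\eps^{-O(z)}\log|\X|)$\\ \hline
\end{tabular}
\caption{Coreset sizes without outliers. All coresets preserve every capacity vector.}\label{tab}
\end{table}

\subsection{Related Work}

Early coresets with capacity or fairness constraints depended on $n$ or were exponential in the dimension~\cite{CL,HJV,SSS}. Braverman et al.~\cite{BCJ} removed both dependences by combining the uniform ring sampling of Chen~\cite{Chen} with two-point summaries of light rings. Our algorithm is a variant of theirs. Analyzing capacitated coresets through dual prices is due to Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW}. For recent bounds with outliers, see~\cite{HLW}.

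Sizes of the form $k^{O(1/\eps^2)}$ arose for unconstrained $k$-means in~\cite{FSS}, where they are far from optimal. The quantity $\log M_\delta$ is a classical version of the smooth max-information of~\cite{BCR}. To bound the number of averaged centers, we combine Maurey's empirical method~\cite{Pisier} with the rejection sampling used in channel simulation~\cite{HJMR} and the greedy filtering of~\cite{CGTS}. Writing an average of squared distances through a barycenter is also the basis of~\cite{GMM}.

\subsection{Technical Overview}

\paragraph{Caps}
Preserving all capacity vectors is equivalent to preserving all price vectors $y$. Under prices $y$, a point chooses among the vectors of $\B$ that nearly minimize $\ip yx$, and these form a cap. Hence uniform sampling works if there are few different caps. Conversely, many different caps shatter a large set of distance vectors. We realize that set in Euclidean space and show that a coreset must keep half of it.

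\paragraph{Effective Centers}
For $k$-means, using the vector $x$ costs the squared distance to the barycenter $\sum_jx_jc_j$, plus a variance term. The variance pays for replacing the barycenter by an average of $O(1/\eps^2)$ sampled centers. Rejection sampling draws all these samples from one shared list of $O(M/\eps^2)$ centers. The constraint thus reduces to capacitated clustering with $(2M)^{O(1/\eps^2)}$ centers. Schoenberg's embedding extends this to $z\le2$.

\section{Modeling and Definitions}

Throughout, $z\ge1$ is a constant, hidden constants may depend on it, and $\eps\in(0,1/4)$. The notation $\tilde O(f)$ hides powers of $\log f$. For a vector $x$ and an index set $J$, we write $x(J)=\sum_{j\in J}x_j$.

\subsection{Constraints and Coresets}

A \emph{body} is a nonempty compact convex set $\B\subseteq\Delta_k$. Put $\B^o=\conv(\B\cup\{0\})$. Let $Q$ be a set with weights $w$ of total $n$, and let $h\in(n-m)\B$. Then $\cost(Q,C,\B,h)$ is the minimum of $\sum_pw(p)\sum_jx_{pj}d^z(p,c_j)$ over all $x_p\in\B^o$ with $\sum_pw(p)x_p=h$. For $m=0$, this forces $x_p\in\B$.

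\begin{definition}[\textbf{Coreset}]
An $(\eps,\B,m)$-coreset of $P$ is a weighted subset $S\subseteq P$ of total weight $n$ such that
\[
\cost(S,C,\B,h)\in(1\pm\eps)\cost(P,C,\B,h)\qquad\text{for all }C\in\X^k\text{ and }h\in(n-m)\B .
\]
We let $N(\B,\eps)$ be the least $s$ such that every finite set in every Euclidean space has an $(\eps,\B,0)$-coreset with at most $s$ points.
\end{definition}

The next parameter is a rescaled form of the one in~\cite{HLLW}.

\begin{definition}[\textbf{Covering exponent}]
Let $\Lambda_\alpha\ge1$ be the least number with the following property. For every ball of radius $R$ and every set $Q$ of $s\ge2$ points in it, the ball splits into at most $s^{\Lambda_\alpha}$ classes, on each of which every function $d(p,\cdot)$ with $p\in Q$ varies by at most $\alpha R$.
\end{definition}

Euclidean and Hilbert spaces have $\Lambda_\alpha=O(\alpha^{-2}\log(2/\alpha))$. Indeed, a terminal embedding~\cite{NN} maps the space to dimension $O(\alpha^{-2}\log s)$ and preserves all distances to $Q$ within a factor $1+\alpha/8$. A net of the image gives the classes.

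A \emph{reference solution} consists of $O(k)$ centers and $O(m)$ outliers. The other points must have total cost $\Phi$ at most a constant times the optimum of unconstrained clustering with $m$ outliers. Hence $\Phi=O(\cost(P,C,\B,h))$ for all $C$ and $h$. As in~\cite{HLLW}, where polynomial-time constructions are discussed, our algorithms take a reference solution as input.

\subsection{Capacities and Prices}

Let $K$ be a nonempty compact convex subset of $\{x\in\R^k_{\ge0}:\|x\|_1\le1\}$, such as $\B$ or $\B^o$. Define
\[
\phi_K(v)=\min_{x\in K}\ip xv,\qquad\qquad g_y(v)=\phi_K(y+v)-\phi_K(y).
\]
Each $g_y$ is concave, vanishes at $0$, and is $1$-Lipschitz in the maximum norm. Let $G_\delta(K)$ be the logarithm of the least number of classes of diameter at most $\delta$ that cover $\{g_y:y\in\R^k\}$, in the supremum norm on $[-1,1]^k$.

\begin{lemma}[\textbf{Duality}]\label{lem:dual}
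Give each point $p$ a cost vector $c(p)\in\R^k$. For a weighted set $Q$ of total weight $n$ and $h\in nK$, let $A_Q(h)$ be the minimum of $\sum_pw(p)\ip{x_p}{c(p)}$ over $x_p\in K$ with $\sum_pw(p)x_p=h$. Let $L_Q(y)=\sum_pw(p)\phi_K(c(p)+y)$. If $P$ and $S$ both have total weight $n$, then
\[
\sup_{h\in nK}|A_P(h)-A_S(h)|=\sup_{y\in\R^k}|L_P(y)-L_S(y)| .
\]
\end{lemma}

\begin{proof}
By definition, $L_Q(y)=\min_h\,(A_Q(h)+\ip hy)$. By the minimax theorem, $A_Q(h)=\sup_y\,(L_Q(y)-\ip hy)$. Each identity gives one inequality.
\end{proof}

\section{Coresets of Polynomial Size}\label{sec:caps}

\begin{definition}[\textbf{Cap entropy}]
A \emph{cap} of $\B$ is a nonempty set $\{x\in\B:\ip yx\le t\}$. Partition the caps into as few classes as possible, so that any two caps in a class have $\ell_1$ Hausdorff distance at most $\delta$. Then $H_\delta(\B)$ is the natural logarithm of the number of classes.
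\end{definition}

\begin{theorem}[\textbf{Characterization by cap entropy}]\label{thm:caps}
Let $\B\subseteq\Delta_k$ be a body, and let $\delta=c\,\eps^{z+1}$ for a small constant $c>0$.
\begin{enumerate}
\item In every metric space, a randomized polynomial-time algorithm constructs, with probability at least $0.9$, an $(\eps,\B,m)$-coreset of size
\[
O(m)+\tilde O\bigl(k^2\,(k\Lambda_\delta+H_\delta(\B))\,\eps^{-O(z)}\bigr).
\]
It needs only an upper bound on $k\Lambda_\delta+H_\delta(\B)$.
\item Already for inputs in $\R^{k+1}$,
\[
N(\B,\eps)=\Omega\Bigl(\frac{\eps}{k^{3/2}\log^2(1/\eps)}\,H_{140\sqrt k\,\eps}(\B)\Bigr).
\]
\end{enumerate}
\end{theorem}

Applying the second part with $\eps=\delta/(140\sqrt k)$ gives the following criterion.

\begin{corollary}
A family of bodies satisfies $N(\B,\eps)\le\poly(k/\eps)$ for all $\eps$ if and only if it satisfies $H_\delta(\B)\le\poly(k/\delta)$ for all $\delta\in(0,1]$.
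\end{corollary}

\subsection{The Coreset Construction Algorithm}\label{sec:alg}

Let $\eta$ be a sufficiently small constant multiple of $\eps$, and set
\[
\theta=\frac{\eta}{4z},\qquad \kappa=\Bigl(\frac2\theta\Bigr)^z,\qquad \gamma=\frac{\eta}{2^z\kappa},\qquad T=\Bigl\lceil\frac{8\kappa k\log_2(1/\theta)}{\eta}\Bigr\rceil .
\]
The sample size $\Gamma$ is fixed in Lemma~\ref{lem:narrow}.
\begin{enumerate}
\item Put the outliers of the reference solution into $S$ with weight $1$. Cluster the other points by their nearest reference center. Replace each cluster of cost zero by one weighted point.
\item Consider a remaining cluster $Q$ with center $a$. Write $r(p)=d(p,a)$ and $\Phi_Q=\sum_{p\in Q}r(p)^z$. Sort $Q$ by $r$ and cut it into $T$ consecutive \emph{slices} of cost $\Phi_Q/T$ each, dividing the weight of a point where necessary.
\item A slice is \emph{narrow} if its largest radius is at most twice its smallest. Replace it by $\Gamma$ independent samples, drawn in proportion to weight. Divide its weight equally among them.
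\item Any other slice is \emph{wide}. Replace it by its nearest and farthest points, weighted so that its weight and its cost are both preserved.
\end{enumerate}
Every cluster keeps its weight, and its cost grows by a factor of at most $2^z$.

\subsection{Proof of Theorem~\ref{thm:caps}: The Upper Bound}\label{sec:upper}

Fix centers $C$ and a cluster with center $a$, and put $\rho_j=d(a,c_j)$. We replace $d^z(p,c_j)$ by $\rho_j^z+e_j(p)$, where
\[
e_j(p)=\begin{cases}0&\text{if }r(p)\le\theta\rho_j\quad\text{($c_j$ is far)},\\ r(p)^z&\text{if }\rho_j<\theta r(p)\quad\text{($c_j$ is close)},\\ d^z(p,c_j)-\rho_j^z&\text{otherwise.}\end{cases}
\]
The triangle inequality gives
\begin{equation}\label{eq:modified}
\rho_j^z+e_j(p)\in(1\pm\eta)\,d^z(p,c_j)\qquad\text{and}\qquad|e_j(p)|\le\kappa\,r(p)^z .
\end{equation}
For a price vector $y$, let $F(p)=g_y(e(p))$. Then $|F(p)|\le\kappa r(p)^z$. The \emph{error} of a slice is the absolute difference between the weighted sums of $F$ over the slice and over its replacement. We use three lemmas, the last two of which hold for any set $K$ as above.

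\begin{lemma}[\textbf{Relating the two entropies}]\label{lem:entropy}
For $0<\delta\le1$,
\[
G_{2\delta}(\B)\le\tfrac4\delta H_\delta(\B),\qquad H_{2\delta}(\B)\le\tfrac4\delta G_\delta(\B),\qquad G_{2\delta}(\B^o)\le G_\delta(\B)+\ln\lceil2/\delta\rceil .
\]
\end{lemma}

\begin{lemma}[\textbf{Error analysis for wide slices}]\label{lem:wide}
For all $C$ and $y$, the wide slices of a cluster $Q$ have total error at most $\eta\Phi_Q$.
\end{lemma}

\begin{lemma}[\textbf{Error analysis for narrow slices}]\label{lem:narrow}
There is a sample size
\[
\Gamma=\tilde O\bigl(\gamma^{-2}(G_{\gamma/16}(K)+k\Lambda_{\gamma/(16z)}+\log\beta^{-1})\bigr)
\]
such that, with probability at least $1-\beta$, a given narrow slice of $Q$ has error at most $\eta\Phi_Q/T$ for all $C$ and $y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:caps}, part 1]
Take $K=\B^o$. There are $O(kT)$ slices, so we can choose $\beta=\Theta(1/(kT))$ and have Lemma~\ref{lem:narrow} hold for all of them with probability $0.9$.

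Apply Lemma~\ref{lem:dual} to the modified costs, leaving the costs of the retained outliers unchanged. In a cluster, put $y'_j=y_j+\rho_j^z$. A point $p$ contributes $\phi_K(y')+g_{y'}(e(p))$ to $L(y)$. The first term cancels between $P$ and $S$, because the cluster keeps its weight. By Lemmas~\ref{lem:wide} and~\ref{lem:narrow}, the second terms differ by at most $2\eta\Phi$ over all clusters.

So the modified costs of $P$ and $S$ differ by at most $2\eta\Phi$ for every $h$. By~\eqref{eq:modified} and $\Phi=O(\cost(P,C,\B,h))$, the true costs agree within a factor $1\pm O(\eta)$. The size is $O(m+kT\Gamma)$. Since $\gamma=\Theta(\eps^{z+1})$, Lemma~\ref{lem:entropy} gives the stated bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}: Relating the Two Entropies}

The $\ell_1$ Hausdorff distance between compact convex sets $K,K'$ equals the maximum of $|\phi_K(v)-\phi_{K'}(v)|$ over $v\in[-1,1]^k$. Let $K_t=\{x\in\B:\ip yx\le\phi_\B(y)+t\}$ and $\mathcal{D}=\{0,\delta,\dots,\lceil2/\delta\rceil\delta\}$. Note that $|\mathcal D|\le4/\delta$.

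For $v\in[-1,1]^k$ we have
\[
g_y(v)=\min_{0\le t\le2}\bigl(t+\phi_{K_t}(v)\bigr).
\]
Restricting $t$ to $\mathcal D$ raises this value by at most $\delta$, since the caps grow with $t$. Hence the classes of the caps $K_t$ with $t\in\mathcal D$ determine $g_y$ up to diameter $2\delta$. This proves the first inequality.

Conversely, a cap $K_t$ with $t>0$ can be written as $K_1$ by scaling $y$. Lagrangian duality gives
\[
\phi_{K_1}(v)=\sup_{\lambda\ge0}\bigl(g_{\lambda y}(v)-\lambda\bigr).
\]
Only $\lambda\le2$ matters, since $|g_{\lambda y}(v)|\le1$. Also, $g_{\lambda y}(v)$ is nondecreasing in $\lambda$. So restricting $\lambda$ to $\mathcal D$ lowers the value by at most $\delta$, and the classes of the functions $g_{\lambda y}$ with $\lambda\in\mathcal D$ determine the cap up to diameter $2\delta$. Caps with $t=0$ are Hausdorff limits of these caps, so they lie in the closures of the classes. This proves the second inequality.

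Finally, $\phi_{\B^o}=\min\{\phi_\B,0\}$. Thus the function attached to $\B^o$ and $y$ is $\min\{t+g_y,0\}-\min\{t,0\}$, where $t=\phi_\B(y)$ and $g_y$ is attached to $\B$. This expression is $1$-Lipschitz in each of $t$ and $g_y$, and it is unchanged when $t$ is truncated to $[-1,1]$. Cutting $[-1,1]$ into intervals of length at most $\delta$ proves the third inequality. \qed

\subsection{Proof of Lemma~\ref{lem:wide}: Error Analysis for Wide Slices}

The ranges of radii of the wide slices have disjoint interiors, and each spans a factor greater than $2$. Call a wide slice \emph{touched} if its range meets $[\theta\rho_j,\rho_j/\theta]$ for some $j$. Each $j$ touches at most $2\log_2(1/\theta)+2\le3\log_2(1/\theta)$ wide slices. A touched slice has error at most $2\kappa\Phi_Q/T$, because $|F|\le\kappa r^z$ and the replacement preserves cost.

On an untouched slice, each center is far throughout or close throughout. Hence $e(p)=r(p)^z\mathbf 1_J$, where the set $J$ of close centers is one of $k+1$ prefixes in the order of the $\rho_j$. So $F(p)=\psi_J(r(p)^z)$, where $\psi_J(s)=g_y(s\mathbf 1_J)$ is concave with slopes in $[0,1]$.

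Let $[s_0,s_1]$ be the range of $r^z$ on the slice, and let $D=(\psi_J)'_+(s_0)-(\psi_J)'_-(s_1)$ be the drop in slope. Subtract from $\psi_J$ its right tangent at $s_0$. This does not change the error, because the replacement preserves weight and cost. The remainder lies in $[-Ds,0]$, so the error is at most $D\Phi_Q/T$. For each $J$, the drops sum to at most $1$.

The total error is therefore at most $\bigl(6\kappa k\log_2(1/\theta)+k+1\bigr)\Phi_Q/T\le\eta\Phi_Q$. \qed

\subsection{Proof of Lemma~\ref{lem:narrow}: Error Analysis for Narrow Slices}

Let the radii lie in $[r,2r]$. Put $R=2r/\theta$ and $s=(2R)^z=\kappa(2r)^z$. Then $e(p)/s\in[-1,1]^k$, and by homogeneity
\[
F(p)/s=g_{y/s}\bigl(e(p)/s\bigr).
\]
The slice has weight at most $\Phi_Q/(Tr^z)$, and $s\gamma=\eta r^z$. It therefore suffices that the sample mean of every function $F/s$ be within $\gamma$ of its true mean.

We use Pollard's inequality~\cite{Pollard}. For a class of functions into $[-1,1]$, it bounds the failure probability by $8\mathcal N\exp(-\Gamma\gamma^2/512)$, where $\mathcal N$ is the largest $\gamma/8$-covering number of the class on $\Gamma$ points, in the supremum norm.

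Fix $\Gamma$ points of the slice and one center $c_j$. The pattern of the three cases in the definition of $e_j$ is given by two thresholds on $r(p)$, so there are at most $(\Gamma+1)^2$ patterns. If the third case occurs, then $c_j$ and all the points lie within distance $R$ of $a$. Apply the covering exponent to these points together with $a$, with $\alpha=\gamma/(16z)$. Within a class, $d^z(p,c_j)$ and $\rho_j^z$ each vary by at most $z(2R)^{z-1}\alpha R=\gamma s/32$. Hence $e_j/s$ varies by at most $\gamma/16$.

The class of $g_{y/s}$ determines that function up to $\gamma/16$, and the function is $1$-Lipschitz. Therefore
\[
\ln\mathcal N\le G_{\gamma/16}(K)+k(\Lambda_\alpha+2)\ln(\Gamma+1),
\]
which gives the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:caps}: The Lower Bound}

In this subsection, $K=\B$ and $\gamma=7\sqrt k\,\eps$. We may assume $10\gamma\le1$, since otherwise $H_{20\gamma}(\B)=0$.

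Vectors $v^1,\dots,v^D\in[-1,1]^k$ are \emph{$\gamma$-shattered} if there are levels $s_i$ such that, for every choice of signs $\sigma_i$, some $g_y$ satisfies $\sigma_i(g_y(v^i)-s_i)\ge\gamma$ for all $i$. Take such a set with $D$ as large as possible.

Alon, Ben-David, Cesa-Bianchi and Haussler~\cite{ABCH} prove the following. If a class of $[-1,1]$-valued functions $\gamma$-shatters at most $D$ points, then on any $n'$ points it is covered by $\exp(O((D+1)\log^2(n'/\gamma)))$ balls of radius $4\gamma$ in the supremum norm. Apply this to a $\gamma$-net of $[-1,1]^k$ with $n'\le(2/\gamma+1)^k$. Since the functions $g_y$ are $1$-Lipschitz, Lemma~\ref{lem:entropy} gives
\[
H_{20\gamma}(\B)\le\frac{4}{10\gamma}\,G_{10\gamma}(\B)=O\Bigl(\frac{(D+1)\,k^2\log^2(1/\eps)}{\gamma}\Bigr).
\]
It remains to show $N(\B,\eps)>D/2$, for which we may assume $D\ge1$.

Let $\tau=1/(3\sqrt k)$, and let the centers be the first $k$ standard basis vectors of $\R^{k+1}$. Define a unit vector $p_i$ whose $j$-th coordinate is $1-(1+\tau v^i_j)^{2/z}$ for $j\le k$. These coordinates have absolute value at most $3\tau$, so the last coordinate can be chosen to make the norm $1$. Then
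\[
\|p_i-c_j\|^z=2^{z/2}(1+\tau v^i_j).
\]
Divide all costs by $2^{z/2}$, and let $P=\{p_1,\dots,p_D\}$. Every assignment costs at most $2D$, so a coreset has additive error at most $2\eps D$. Let $w_i$ be its weights, with $w_i=0$ for omitted points. Lemma~\ref{lem:dual}, applied with prices $\tau y$, gives
\[
\Bigl|\sum_i(w_i-1)\,g_y(v^i)\Bigr|\le\frac{2\eps D}{\tau}=6\sqrt k\,\eps D\qquad\text{for all }y .
\]

Suppose the coreset omits at least half of the points. Since $\sum_iw_i=D$, we have $\sum_i|w_i-1|\ge D$. Choose $g^+$ for the signs of $w_i-1$ and $g^-$ for the opposite signs. Then
\[
14\sqrt k\,\eps D=2\gamma D\le\sum_i(w_i-1)\bigl(g^+(v^i)-g^-(v^i)\bigr)\le12\sqrt k\,\eps D,
\]
a contradiction. \qed

\section{Universal Coresets of Fixed Accuracy}\label{sec:universal}

We now allow a larger class of constraints. They may depend on how much weight uses each assignment vector, but not on which points use it.

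\begin{definition}[\textbf{Profile}]
A \emph{profile} on $\B$ is a finitely supported measure $\Pi$ on $\B$ of total mass $n-m$. We let $\cost(Q,C,\Pi)$ be the minimum of $\sum_{p,x}\pi(p,x)\sum_jx_jd^z(p,c_j)$ over all $\pi\ge0$ with $\sum_p\pi(p,x)=\Pi(x)$ and $\sum_x\pi(p,x)\le w(p)$.
\end{definition}

By convexity, $\cost(Q,C,\B,h)$ is the minimum of $\cost(Q,C,\Pi)$ over the profiles with $\sum_x\Pi(x)x=h$. A coreset for all profiles also preserves the minimum over any other set of profiles, even with a nonnegative penalty on the profile. This covers nonconvex constraints, entropy-regularized assignments, and requirements that only a given fraction of the weight be fault-tolerant.

\begin{theorem}[\textbf{Characterization by the effective number of centers}]\label{thm:universal}
Consider Euclidean spaces.
\begin{enumerate}
\item Let $z\in[1,2]$, $M\ge1$ and $\delta=\eps^2/1024$. A randomized polynomial-time algorithm constructs, with probability at least $0.9$, a weighted subset $S\subseteq P$ of size $O(m)+(2M)^{O(1/\eps^2)}$ such that
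\[
\cost(S,C,\Pi)\in(1\pm\eps)\cost(P,C,\Pi).
\]
This holds simultaneously for every $k$, every body $\B\subseteq\Delta_k$ with $M_\delta(\B)\le M$, every $C$, and every profile $\Pi$ on $\B$.
\item For every $z\ge1$ and every body $\B$, we have $N(\B,\eps)>\eps M_{4\eps}(\B)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:universal}: The Upper Bound}

Schoenberg~\cite{Sch} proved that, for $z\le2$, Euclidean space with the metric $\|p-q\|^{z/2}$ embeds isometrically into Hilbert space. We may therefore work in Hilbert space with $z=2$.

For $x\in\Delta_k$, put $\bar c_x=\sum_jx_jc_j$ and $V_x=\sum_jx_j\|c_j-\bar c_x\|^2$. Then
\begin{equation}\label{eq:bary}
\sum_jx_j\|p-c_j\|^2=\|p-\bar c_x\|^2+V_x .
\end{equation}
Set $\eta=\eps/16$, so that $\delta=\eta^2/4$. Let $q=\lceil68/\eta^2\rceil$ and $L=\lceil(16M)^q\rceil$.

\begin{lemma}[\textbf{Few barycenters suffice}]\label{lem:quant}
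Let $\Pi$ be a profile on a body with $M_\delta\le M$, and let $V=\sum_x\Pi(x)V_x$. There is a map $x\mapsto b_x$ on the support of $\Pi$ that takes at most $L$ values and satisfies $\sum_x\Pi(x)\|b_x-\bar c_x\|^2\le\eta^2V$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:universal}, part 1]
Let $S$ be an $(\eta,\Delta_L,m)$-coreset for $z=2$. By Theorem~\ref{thm:caps} and Lemma~\ref{lem:polytope} below, it has size $O(m)+\poly(L/\eps)$.

Fix $C$ and $\Pi$. By~\eqref{eq:bary}, $\cost(Q,C,\Pi)=W_Q^2+V$, where $W_Q^2$ is the least cost of supplying mass $\Pi(x)$ to each $\bar c_x$ from $Q$. Define $W'_Q$ in the same way with $b_x$ in place of $\bar c_x$. Minkowski's inequality and Lemma~\ref{lem:quant} give $|W_Q-W'_Q|\le\eta\sqrt V$ for $Q\in\{P,S\}$.

Now $(W_Q')^2$ is a capacitated cost with at most $L$ centers and $m$ outliers, so $|W'_S-W'_P|\le\eta W'_P$. Writing $A=W_P^2+V$, we get
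\[
|W_S-W_P|\le2\eta\sqrt V+\eta\bigl(W_P+\eta\sqrt V\bigr)\le4\eta\sqrt A .
\]
Hence $|W_S^2-W_P^2|\le(8\eta+16\eta^2)A\le\eps A$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quant}: Few Barycenters Suffice}

Take $u$ as in~\eqref{eq:M}, increased if necessary so that $\|u\|_1=M$. Below, $x$ ranges over the support of $\Pi$.

\paragraph{A Fallback Set}
By Markov's inequality, the closed ball of radius $2\sqrt{V_x}$ around $\bar c_x$ contains centers of $x$-mass at least $3/4$. Their $u$-mass is therefore at least $3/4-\delta\ge1/2$. Scan these balls in order of increasing radius, and keep each one that is disjoint from those already kept. At most $2M$ are kept. Every $\bar c_x$ lies within distance $4\sqrt{V_x}$ of the center $a_x$ of a kept ball.

\paragraph{Truncation}
Let $x'$ be the coordinatewise minimum of $x$ and $u$, scaled to have sum $1$. Then $x'\le x/(1-\delta)$ and $x'\le2u$. Thus $V_{x'}\le2V_x$. By Cauchy--Schwarz,
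\[
\|\bar c_{x'}-\bar c_x\|^2=\Bigl\|\sum_j(x'_j-x_j)(c_j-\bar c_x)\Bigr\|^2\le\Bigl(\sum_{j:\,x_j>0}\frac{(x_j')^2}{x_j}-1\Bigr)V_x\le2\delta V_x .
\]

\paragraph{Sampling}
Draw one list of $n'=\lceil4Mq\rceil$ independent indices from $u/M$. For each $x$, accept every entry $j$ of the list independently with probability $x'_j/(2u_j)$. An entry is accepted with probability $1/(2M)$, and accepted entries have law $x'$. The expected number accepted is at least $2q$. By Chebyshev's inequality, fewer than $q$ are accepted with probability at most $2/q$.

In that event, put $b_x=a_x$. Otherwise, let $b_x$ be the average of the first $q$ accepted centers. Then
\[
\E\|b_x-\bar c_x\|^2\le\|\bar c_{x'}-\bar c_x\|^2+\frac{V_{x'}}q+\frac2q\cdot16V_x\le\Bigl(2\delta+\frac{34}q\Bigr)V_x\le\eta^2V_x .
\]
Some outcome attains this bound after summing against $\Pi$. In every outcome, the number of values of $b_x$ is at most
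\[
\binom{n'}q+2M\le(14M)^q+2M\le L.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:universal}: The Lower Bound}\label{sec:Mlower}

Let $n=\lceil M_{4\eps}(\B)\rceil$. We choose $x^1,\dots,x^n\in\B$ in turn. The vector $u^i=\sum_{i'<i}x^{i'}$ has norm $i-1<M_{4\eps}(\B)$. So there is $x^i\in\B$ such that the set $A_i=\{j:x^i_j>u^i_j\}$ satisfies $x^i(A_i)>4\eps$.

The sets $J_i=A_i\setminus\bigcup_{i'>i}A_{i'}$ are disjoint. For $j\in J_i$ we have $\sum_{i':\,j\in A_{i'}}x^{i'}_j\le u^i_j+x^i_j\le2x^i_j$. Summing over $j$ gives
\[
\sum_ix^i(J_i)\ge\frac12\sum_ix^i(A_i)>2\eps n .
\]

Let $p_0,p_1,\dots,p_n$ be points at pairwise distance $1$, and let $P=\{p_1,\dots,p_n\}$. Suppose a coreset has at most $\eps n$ points. For every omitted point $p_i$, place the centers in $J_i$ at $p_i$. Place all other centers at $p_0$, and take $h=\sum_ix^i$.

Every coreset point is at distance $1$ from every center, so the coreset has cost $n$. Assigning each $p_i$ by $x^i$ shows that $P$ has cost less than $n-(2\eps n-\eps n)=(1-\eps)n$. This contradicts the coreset guarantee. \qed

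\section{Bounding the Size for Specific Constraints}

\subsection{Polytopes with Few Vertices}

\begin{lemma}[\textbf{Cap entropy of polytopes}]\label{lem:polytope}
If $\B$ has $V$ vertices and $0<\delta\le1$, then $H_\delta(\B)=O(k\log(2V/\delta))$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the vertices of $\B$, together with points on each edge at $\ell_1$ spacing at most $\delta$. Then $|Z|=O(V^2/\delta)$. A vertex of a cap $K$ is either a vertex of $\B$ or lies on an edge of $\B$ that has an endpoint in $K$. In both cases it is within $\delta$ of $Z\cap K$. So $K$ contains $\conv(Z\cap K)$ and lies in its $\delta$-neighborhood. Two caps with the same trace on $Z$ are therefore within distance $\delta$. Halfspaces cut out at most $(|Z|+1)^{k+1}$ subsets of $Z$.
\end{proof}

A polytope with $f$ facets has at most $(f+1)^k$ vertices. Hence any system of $2^{\poly(k)}$ linear inequalities admits coresets of size $\poly(k/\eps)$, however ill-conditioned it is.

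\subsection{Coreset Size can be Exponential}

\begin{theorem}[\textbf{A hard polytope}]\label{thm:hard}
Let $b\ge16$ and $q\ge1$ be integers, and let $k=bq+3$. There is a polytope $\B\subseteq\Delta_k$ with $M_0(\B)\le b$ such that $N(\B,\eps)>b^{q/4}/4$ for every $z\ge1$ and every $\eps<1/(16\sqrt q)$.
\end{theorem}

Taking $q=\Theta(\eps^{-2})$ shows that the exponent in Theorem~\ref{thm:universal} is optimal up to a constant factor. Taking $b=16$ gives the bound $2^{\Omega(k)}$.

\begin{proof}
Choose greedily a set $\mathcal T\subseteq[b]^q$ of words, any two of which agree in at most $q/2$ positions. Each word excludes at most $2^qb^{q/2}$ words, so $D=|\mathcal T|\ge b^{q/4}$. View each word $t$ as a $q$-element subset of $[q]\times[b]$.

For the nonempty subsets $\mathcal S\subseteq\mathcal T$, choose distinct points $\omega_{\mathcal S}$ on a circle inside $\Delta_3$. Define
\[
\B=\conv\Bigl\{\Bigl(\frac{\mathbf 1_t}{2q},\ \frac{\omega_{\mathcal S}}2\Bigr):\ t\in\mathcal S\subseteq\mathcal T\Bigr\}.
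\]
The coordinatewise maxima over $\B$ sum to at most $b/2+3/2\le b$, so $M_0(\B)\le b$.

The data points are $p_t=\mathbf 1_t/\sqrt q$ for $t\in\mathcal T$. The centers are the standard basis vectors of $\R^k$. Divide all costs by $2^{z/2}$. Serving $p_t$ by a generator of $\B$ with word $t'$ then costs
\[
1-\frac\xi2\cdot\frac{|t\cap t'|}q,\qquad\text{where }\ \xi=1-(1-q^{-1/2})^{z/2}\ge\frac1{2\sqrt q}.
\]

Suppose a coreset has at most $D/4$ points, and let $\mathcal S$ be the set of omitted words. Serve each omitted $p_t$ by the generator $(t,\mathcal S)$, and every other point by any generator with the same $\mathcal S$. Let $h$ be the resulting load vector. For this $h$, the cost of $P$ is at most $D(1-3\xi/8)$.

The last three coordinates of $h/D$ form an extreme point of the projection of $\B$ to those coordinates. So every assignment with loads $h$ uses only convex combinations of generators $(t',\mathcal S)$. A coreset word agrees with each such $t'$ in at most $q/2$ positions. Hence the coreset has cost at least $D(1-\xi/4)$. The difference is at least $D\xi/8>\eps D$, a contradiction.
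\end{proof}

\subsection{Fault-Tolerant Clustering}

\begin{theorem}[\textbf{Fault-tolerant coresets}]\label{thm:ft}
Let $1\le\ell\le k$ be integers, $t=k/\ell$ and $\delta=c\,\eps^{z+1}$. Every metric space admits $(\eps,\B_{k,\ell},0)$-coresets of size $\poly(t\Lambda_\delta/\eps)$. Every finite metric space admits them with size $O(t\,\eps^{-O(z)}\log|\X|)$. Some inputs require more than $(1-\eps)\lfloor t\rfloor$ points.
\end{theorem}

\begin{proof}
For the lower bound, use the instance of Section~\ref{sec:Mlower} with $\lfloor t\rfloor$ disjoint sets $J_i$ of size $\ell$ and $x^i=\mathbf 1_{J_i}/\ell$. For the upper bounds, we keep $\eta$, $\kappa$ and $e(p)$ from Section~\ref{sec:caps}.

\emph{A small reference solution.} Fix an assignment, and let $p$ have cost $c_p$ in it. At least $\ell/2$ centers lie within distance $R_p=(2c_p)^{1/z}$ of $p$. Scan the points by increasing $R_p$, keeping those whose sets of such centers are disjoint from the sets already kept. At most $2t$ points are kept, and each $p$ is within $2R_p$ of one of them. So a reference solution for $\lceil2t\rceil$ centers satisfies $\Phi=O(\cost(P,C,\B_{k,\ell},h))$.

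\emph{Sampling the centers.} Let $q=\lceil25\kappa^2/\eta^2\rceil$, $k'=\lceil qt\rceil$ and $\B'=\B_{k',q}$. The function $\phi=\phi_{\B_{k,\ell}}$ is the mean of the $\ell$ smallest entries. Thus $\phi(v)=\sum_i\omega_iv_{(i)}$, where $v_{(1)}\le\dots\le v_{(k)}$ and $\omega$ is uniform on $[\ell]$. For independent uniform indices $j_1,\dots,j_{k'}$, define
\[
\bar\phi(v)=\E\,\phi_{\B'}(v_{j_1},\dots,v_{j_{k'}})=\sum_i\bar\omega_iv_{(i)} .
\]
The probability vector $\bar\omega$ does not depend on $v$, and $\bar\omega_i\le k'/(kq)\le(1+1/q)/\ell$. Its mass outside $[\ell]$ is $\E(q-X)_+/q\le\sqrt{2/q}$, where $X$ is binomial with parameters $k'$ and $1/t$. Hence $\|\omega-\bar\omega\|_1\le5/\sqrt q\le\eta/\kappa$.

Order statistics are $1$-Lipschitz in the maximum norm. By~\eqref{eq:modified}, it follows that
\[
\bigl|\phi(y+e(p))-\phi(y)-\bar\phi(y+e(p))+\bar\phi(y)\bigr|\le\eta\,r(p)^z .
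\]
So, up to $\eta r(p)^z$, each function $F$ for $\B_{k,\ell}$ is an average of functions $F$ for $\B'$ with $k'$ centers. As in Section~\ref{sec:upper}, it suffices to find a set $S$ that preserves the cluster weights, has reference cost $O(\Phi)$, and has total error $O(\eta\Phi)$ for the latter functions.

\emph{General metrics.} Run the algorithm of Section~\ref{sec:alg} on the $O(t)$ clusters, with $k'$ in place of $k$ and $K=\B'$. This polytope has at most $2^{k'}$ vertices. Lemmas~\ref{lem:entropy}, \ref{lem:wide}, \ref{lem:narrow} and~\ref{lem:polytope} give the first bound.

\emph{Finite metrics.} We may assume $t\le|\X|$ and $\Phi>0$. Split each cluster into a ball of radius $(\Phi/n)^{1/z}$ and dyadic rings around it. There are $O(t\log(2n))$ parts $R$, and their outer radii $r_R$ satisfy $\sum_R|R|r_R^z=O(\Phi)$. Following~\cite{HLLW}, take $\lceil\Gamma|R|r_R^z/\Phi\rceil$ uniform samples from each part, and divide its weight equally among them.

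For a fixed function $F$, each sample contributes at most $\kappa\Phi/\Gamma$ in absolute value. By Hoeffding's inequality, the total error exceeds $\eta\Phi$ with probability at most $2\exp(-\Omega(\Gamma\eta^2/\kappa^2))$.

There are $|\X|^{k'}$ choices of centers. Fix one, and let the common price vector $y\in\R^{k'}$ vary. The values $F(p)$ in all clusters are affine in $y$ on each cell of an arrangement of $O(nk'^2)$ hyperplanes, which fix the sorted order of each priced cost vector. There are $(2nk')^{O(k')}$ cells. On one cell, the vectors $(F(p)/(\kappa r_R^z))_{p\in P}$ lie in $[-1,1]^n$ and in an affine space of dimension at most $k'$. They therefore have an $\eta/\kappa$-net of size $O(\kappa/\eta)^{k'}$ in the maximum norm. Passing to the net changes the error by $O(\eta\Phi)$.

A union bound succeeds with $\Gamma=O\bigl(k'\kappa^2\eta^{-2}\log(|\X|k'\kappa/\eta)\bigr)$. The coreset has $O(\Gamma+t\log(2n))$ points, which is the second bound.
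\end{proof}

\end{document}
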